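\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dhef}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\pscal#1#2{\left\langle#1,\,#2\right\rangle}
\def\haus{\mathcal{H}}
\def\bd{\partial\Omega}
\def\cO{\overline{\Omega}}
\def\cS{\overline{\Sigma}}
\def\curv{\tilde{\kappa}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Minkowski distance and two-point inequality]
{A two-point inequality for the Minkowski distance from the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Distance function, Minkowski space, cut locus, two-point function}
\subjclass[2020]{Primary 35F21; Secondary 26B05, 49L25, 52A21}

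\begin{abstract}
Let $\Omega\subset\R^n$ be a bounded $C^2$ domain, and let $d$ be the signed
distance from $\bd$ for a possibly asymmetric norm whose unit sphere is $C^2$
and positively curved. Crasta and Malusa proved that $d$ is $C^2$ near $\bd$
and in $\Omega$ away from the cut locus, that the cut locus is negligible, and
that normal segments give coordinates on the rest of $\Omega$. We give a short
proof, based on the monotonicity of the difference quotients of a convex
function. It needs no analysis of focal points, no algebraic topology and no
theory of semiconcave functions. For $C^{2,\alpha}$ data the same inequality
shows that the length of the normal segments is $C^{0,\alpha}$. Hence the cut
locus has finite $(n-\alpha)$-dimensional measure, which sharpens their
dimension bound. We also recover their change of variables formula and their
solution of a Monge--Kantorovich system.
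\end{abstract}

\maketitle

\section{Introduction}

The distance from the boundary of a domain is a basic object in Riemannian and
Finsler geometry \cite{IT,LN}, in geometric measure theory \cite{Fe,KS}, and
in variational problems with a gradient constraint \cite{Sa}. In each of these
fields one needs to know where it is smooth, and how large the remaining set
can be.

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded $C^2$ domain. Let $K$ be a
convex body containing the origin in its interior, whose boundary is $C^2$ with
positive principal curvatures. Write $\rho$ and $\rho^0$ for the gauges of $K$
and of its polar body. The Hamilton--Jacobi problem $\rho(Du)=1$ in $\Omega$,
$u=0$ on $\bd$, is solved in the viscosity sense by the Minkowski distance
\[
d(x)=\min_{y\in\bd}\rho^0(x-y),\qquad x\in\cO .
\]
Let $\Sigma\subset\Omega$ be the set where $d$ is not differentiable. Its
closure $\cS$ is the cut locus. Our purpose is to give a simpler proof of the
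description of $d$ and $\cS$ due to Crasta and Malusa \cite{CM}. This
description has two parts.

The first part concerns $d$. Its signed extension is $C^2$ in a tubular
neighborhood of $\bd$ and in $\cO\setminus\cS$, and is $C^{j,\alpha}$ there if
the data are. Moreover, $\cO\setminus\cS$ is the disjoint union of normal
segments, one for each $y\in\bd$, of length $l(y)$, and $\cS$ is the set of
their endpoints. See \cite[Theorems 4.16 and 6.10, Corollary 6.8]{CM}, and
Theorem~\ref{t:main} below.

The second part concerns $\cS$. The function $l$ is continuous and $\cS$ has
Lebesgue measure zero. For $C^{2,\alpha}$ data, $\cS$ is covered by countably
many H\"older graphs up to an $\haus^{n-1}$-null set, and its Hausdorff
dimension is at most $n-\alpha$. See \cite[Theorems 6.7 and 6.11,
Corollary 6.9]{CM}. Here we obtain slightly more: $l$ itself is
$C^{0,\alpha}$, so that $\cS$ is a single H\"older graph in normal coordinates
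and $\haus^{n-\alpha}(\cS)<\infty$ (see Theorem~\ref{t:l} and
Corollary~\ref{c:size}). For $\alpha=1$ this is the Minkowski case of the
theorem of Itoh and Tanaka \cite{IT} and Li and Nirenberg \cite{LN}; see
\cite{CR} for $C^{2,1}$ Hamiltonians. We do not know of an earlier statement
for $0<\alpha<1$. The $C^2$ assumption cannot be relaxed to $C^{1,1}$, since
$\cS$ may then have positive measure \cite{MM}.

The proof in \cite{CM} is organized around curvature. A matrix computation in
principal coordinates shows that the normal map is nonsingular along
minimizing segments. The Borsuk--Ulam theorem is used to prolong these
segments. The points of $\cS\setminus\Sigma$ are then shown to be focal, and
they are estimated separately from $\Sigma$, to which Alberti's rectifiability
theorem \cite{Al} is applied. Later treatments of related statements also go
through focal points or radii of curvature. Castelpietra and Rifford \cite{CR}
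use the linearized Hamiltonian flow, Safdari \cite{Sa} uses an explicit
formula for the Hessian, and Miura \cite{Mi}, in the Euclidean case, uses
touching spheres and degree theory.

We work instead with a function of two boundary points, which tests whether
one of them lies outside a Minkowski ball tangent at the other. It is a
difference quotient of the uniformly convex function $(\rho^0)^2$, so it grows
at a definite rate as the ball shrinks (see Lemma~\ref{l:key}). This one
inequality gives both parts. Moving the center of the ball, we find that the
normal map is locally invertible. Moving the point of tangency, we get the
modulus of continuity of $l$. Segments are prolonged by maximizing $d$ on a
small ball. Focal and non-focal points are never distinguished, and curvatures
enter only in the final formula for the Jacobian. Beyond calculus, we use only
the textbook facts on convex bodies listed in Section~\ref{s:prel}. The method
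relies on the linear structure of $\R^n$, and we make no claim about general
Finsler metrics.

Several ingredients have predecessors. The Euclidean two-point function
appears in Federer's characterization of reach \cite[Theorem 4.18]{Fe} and in
Andrews' noncollapsing argument \cite{An}. Estimate \eqref{f:calm} for the
projection is a version of \cite[Theorem 4.8(8)]{Fe}. For uniformly convex
norms, estimates of this type are proved in \cite{KS}, and the squared norm is
used in a similar way for transport rays in \cite{CFM}. That a Lipschitz
inverse rules out a singular differential is used in \cite{CR}. Gaining a
derivative from the formula for $Dd$ is classical \cite{Fo}, and maximizing the
distance on a ball is in the spirit of the proofs of Motzkin's theorem on
nearest points \cite[\S2.1]{Ho}. None of these results is assumed here.

In Section~\ref{s:PDE} we deduce the change of variables formula and the
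application to Monge--Kantorovich equations of
\cite[Theorems 7.1 and 7.2]{CM}. There we follow the original computations.

\section{Notation and Preliminaries}\label{s:prel}

\subsection{Basic notation}
We write $B_r$ for the open ball of radius $r$ about the origin of $\R^{n-1}$,
and $\haus^s$ for Hausdorff measure. H\"older conditions are understood
locally, and $C^{j,0}$ means $C^j$. A modulus is a nondecreasing function
$\omega\geq0$ with $\omega(s)\to0$ as $s\to0$. The constant $C$ may change from
line to line.

\subsection{Convex geometry}
Fix $K$ as in the Introduction, with polar body $K^0$. We use the following
standard facts \cite[\S\S1.6, 1.7, 2.5]{Sch}. The gauges $\rho$ of $K$ and
$\rho^0$ of $K^0$ are the support functions of $K^0$ and $K$ respectively. They
are convex, positively $1$-homogeneous, comparable with the Euclidean norm,
and $C^2$ away from the origin. Their Hessians at $\xi\neq0$ are positive
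semidefinite with kernel $\R\xi$.

In particular $\rho(q)\rho^0(\xi)-\pscal{q}{\xi}\geq0$ for all $q,\xi$.
Differentiating this expression where it vanishes, and using Euler's identity
for the converse, we get for $q\in\partial K$ and $\xi\in\partial K^0$
\begin{equation}\label{f:dual}
\pscal{q}{\xi}=1\iff \xi=D\rho(q)\iff q=D\rho^0(\xi).
\end{equation}
Every $q\in\partial K$ belongs to such a pair, and so does every
$\xi\in\partial K^0$. Thus $D\rho(q)$ is the only maximum point of
$\pscal{q}{\cdot}$ on $K^0$.

Set $F=(\rho^0)^2\in C^1(\R^n)$. Away from the origin,
$D^2F=2D\rho^0\otimes D\rho^0+2\rho^0D^2\rho^0$ is continuous, positively
$0$-homogeneous and positive definite. So there are $c,\Lambda>0$ such that
\begin{equation}\label{f:F}
F-c|\cdot|^2\ \text{is convex},\qquad
DF\ \text{is $\Lambda$-Lipschitz on }\R^n.
\end{equation}

\subsection{The boundary}
Throughout, $\Omega$ is a bounded domain of class $C^2$ with inward unit normal
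$\nu$. For $y\in\bd$ and $t\in\R$ put
\[
P(y)=\frac{\nu(y)}{\rho(\nu(y))},\qquad N(y)=D\rho(\nu(y)),\qquad
\Phi(y,t)=y+tN(y).
\]
These maps are $C^1$. By homogeneity and \eqref{f:dual},
\[
N=D\rho(P),\qquad \rho^0(N)=1,\qquad D\rho^0(N)=P,\qquad
\pscal{N}{\nu}=\rho(\nu)>0 .
\]
Taylor's formula and the compactness of $\bd$ give $C_0>0$ such that
\begin{equation}\label{f:flat}
|\pscal{P(y)}{y-z}|\leq C_0|y-z|^2\qquad\forall y,z\in\bd .
\end{equation}

\section{Normal segments and the two-point inequality}

\begin{dhef}[Signed distance]
We set
\[
d(x)=\begin{cases}
\phantom{-}\min_{y\in\bd}\rho^0(x-y)&\text{if }x\in\cO,\\
-\min_{y\in\bd}\rho^0(y-x)&\text{if }x\notin\cO.
\end{cases}
\]
The points attaining the minimum are the \textsl{projections} of $x$. They form
the set $\Pi(x)$.
\end{dhef}

The function $d$ is Lipschitz on $\R^n$, and by continuity the graph of $\Pi$
is closed.

\begin{lemma}\label{l:first}
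If $x\in\R^n$ and $y\in\Pi(x)$, then $x=\Phi(y,d(x))$. If moreover
$x\notin\bd$ and $d$ is differentiable at $x$, then $Dd(x)=P(y)$.
\end{lemma}

\begin{proof}
We may assume $x\notin\bd$. Let $\xi=(x-y)/d(x)\in\partial K^0$. By minimality,
$D\rho^0(\xi)=\lambda\nu(y)$ for some $\lambda\in\R$, and the segment $(y,x]$
does not meet $\bd$. The latter gives $\pscal{\nu(y)}{\xi}\geq0$, whichever
side $x$ is on. Since $\lambda\pscal{\nu(y)}{\xi}=\rho^0(\xi)=1$, we have
$\lambda>0$. By \eqref{f:dual}, $D\rho^0(\xi)=P(y)$ and $\xi=N(y)$.

If $x\in\Omega$, then $d-\rho^0(\cdot-y)$ has a local maximum at $x$. If
$x\notin\cO$, then $d+\rho^0(y-\cdot)$ has a local minimum at $x$. In both
cases $Dd(x)$, if it exists, equals $D\rho^0(\xi)$.
\end{proof}

\begin{remark}
The set $\Sigma$ is also the set of points of $\Omega$ with more than one
projection. Indeed, if $Dd(x)$ exists, every projection of $x$ equals
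$x-d(x)D\rho(Dd(x))$. Conversely, let $\Pi(x)=\{y\}$, $x'\to x$ and
$y'\in\Pi(x')$. Then $y'\to y$, and both outer terms in
\[
\rho^0(x'-y')-\rho^0(x-y')\leq d(x')-d(x)\leq\rho^0(x'-y)-\rho^0(x-y)
\]
equal $\pscal{P(y)}{x'-x}+o(|x'-x|)$.
\end{remark}

\begin{dhef}[Length of the normal segment]
For $y\in\bd$ we set
\[
l(y)=\sup\{t>0;\ \rho^0(\Phi(y,t)-z)\geq t\ \text{ for all }z\in\bd\}.
\]
\end{dhef}

We express this condition in terms of $k=1/t$. For $y,z\in\bd$ and $k>0$ let
\[
E_k(y,z)=\frac{F\big(N(y)+k(y-z)\big)-F(N(y))}{k}\,.
\]
By homogeneity, if $t>0$ and $x=\Phi(y,t)$, then $F(x-y)=t^2$ and
\begin{equation}\label{f:hom}
F(x-z)-F(x-y)=t\,E_{1/t}(y,z).
\end{equation}

\begin{lemma}[Two-point inequality]\label{l:key}
There are $m,M>0$ such that $m\leq1/l\leq M$ on $\bd$. For every $y\in\bd$ the
following hold.
\begin{itemize}
\item[(i)] If $0<t\leq l(y)$, then $x=\Phi(y,t)$ lies in $\Omega$,
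$y\in\Pi(x)$ and $d(x)=t$.
\item[(ii)] If $k\geq1/l(y)$, then
\begin{equation}\label{f:key}
E_k(y,z)\geq c\Big(k-\frac1{l(y)}\Big)|y-z|^2\qquad\forall z\in\bd .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Difference quotients of the convex function $F-c|\cdot|^2$ are monotone. Hence
\begin{equation}\label{f:mono}
k\longmapsto E_k(y,z)-ck|y-z|^2\quad\text{is nondecreasing.}
\end{equation}
The limit of this function as $k\to0$ is $2\pscal{P(y)}{y-z}$, so
\eqref{f:flat} gives $E_M\geq0$ for $M=2C_0/c$. By \eqref{f:hom},
$l(y)\geq1/M$.

By \eqref{f:hom}, \eqref{f:mono} and continuity, the condition defining $l(y)$
holds for every real $t$ with $0<t\leq l(y)$. For these $t$ the point
$\Phi(y,t)$ is not on $\bd$, so it lies in $\Omega$, because $N(y)$ points
inward. This proves (i), and also $l(y)\leq\max_{\cO}d=:1/m$. Finally,
$E_{1/l(y)}(y,\cdot)\geq0$ and \eqref{f:mono} give (ii).
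\end{proof}

By Lemma~\ref{l:first} and the definition of $l$, we have conversely
\begin{equation}\label{f:onto}
x=\Phi(y,d(x)),\quad 0\leq d(x)\leq l(y)\qquad
\forall x\in\cO,\ y\in\Pi(x).
\end{equation}

\section{Regularity of the distance}

We first treat the points of a normal segment that precede its endpoint. The
boundary point is included, so the tubular neighborhood comes from the same
argument.

\begin{prop}\label{p:local}
Let $y\in\bd$, $0\leq t<l(y)$ and $x=\Phi(y,t)$. Then $D\Phi(y,t)$ is
invertible. In a neighborhood of $x$ in $\R^n$ every point $x'$ has a unique
projection $p(x')$, the map $(p,d)$ is a $C^1$ local inverse of $\Phi$, and $d$
is $C^2$ with $Dd=P\circ p$.
\end{prop}

\begin{proof}
We claim that, for $x'$ near $x$,
\begin{equation}\label{f:calm}
|z-y|\leq C|x'-x|\qquad\forall z\in\Pi(x').
\end{equation}
If $t=0$, then $x=y$, and this follows from
$|z-x'|\leq C|d(x')|\leq C|x'-y|$. If $t>0$, we may take $x'\in\Omega$. The
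function $g=F(\cdot-z)-F(\cdot-y)$ satisfies $g(x')\leq0$, and
$|Dg|\leq\Lambda|y-z|$ by \eqref{f:F}. So \eqref{f:hom} and \eqref{f:key} give
\[
c\Big(1-\frac{t}{l(y)}\Big)|y-z|^2\leq g(x)\leq g(x)-g(x')
\leq\Lambda|y-z|\,|x-x'|,
\]
and the claim follows.

Choose any $p(x')\in\Pi(x')$ for each $x'$, and let $G=(p,d)$. Then
$\Phi\circ G$ is the identity by Lemma~\ref{l:first}. By \eqref{f:calm},
$G(x)=(y,t)$ and $|G(x')-G(x)|\leq C|x'-x|$. Thus, for any $v\in\R^n$, the
quotients $(G(x+sv)-G(x))/s$, read in a chart of $\bd\times\R$, have a limit
point $w$ as $s\to0$. From $\Phi(G(x+sv))-\Phi(G(x))=sv$ we get
$D\Phi(y,t)w=v$. Hence $D\Phi(y,t)$ is onto, and therefore invertible.

By the inverse function theorem, $\Phi$ is a $C^1$ diffeomorphism near $(y,t)$.
Since $G$ is continuous at $x$, it agrees near $x$ with the local inverse. So
$p$ and $d$ are $C^1$ there. The projection is unique, by \eqref{f:calm} and
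the local injectivity of $\Phi$. Lemma~\ref{l:first} gives $Dd=P\circ p$ off
$\bd$, and by continuity also on $\bd$. As $P\circ p$ is $C^1$, $d$ is $C^2$.
\end{proof}

\begin{lemma}\label{l:end}
For every $y\in\bd$, the endpoint $x=\Phi(y,l(y))$ belongs to $\cS$.
\end{lemma}

\begin{proof}
Otherwise there is $r\in(0,d(x))$ with $x+rK^0\subset\Omega\setminus\Sigma$.
Let $x'$ be a maximum point of $d$ on this convex set, and let $y'\in\Pi(x')$.
Since $Dd(x')=P(y')$, the point $x'$ also maximizes $\pscal{P(y')}{\cdot}$ on
$x+rK^0$. By \eqref{f:dual}, $x'=x+rN(y')$. Then \eqref{f:onto} gives
\[
x=\Phi(y',t'),\qquad t'=d(x')-r\in(0,l(y')).
\]
By Proposition~\ref{p:local}, $y'$ is the only projection of $x$. Hence $y'=y$
and $l(y)=d(x)=t'<l(y)$, a contradiction.
\end{proof}

\begin{theorem}[Regularity of $d$]\label{t:main}
The following hold.
\begin{itemize}
\item[(i)] $\cS=\{\Phi(y,l(y));\ y\in\bd\}\subset\Omega$.
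\item[(ii)] $\Phi$ is a $C^1$ diffeomorphism of the open set
$A=\{(y,t);\ y\in\bd,\ 0<t<l(y)\}$ onto $\Omega\setminus\cS$, with inverse
$(p,d)$.
\item[(iii)] For some $\mu>0$, $d$ is $C^2$ in
$\{|d|<\mu\}\cup(\cO\setminus\cS)$, and $Dd=P\circ p$ there.
\item[(iv)] If $\Omega$ is of class $C^{j,\alpha}$ and
$\rho\in C^{j,\alpha}(\R^n\setminus\{0\})$, with $j\geq2$ and
$\alpha\in[0,1]$, then $d$ is $C^{j,\alpha}$ in the same set.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{f:onto}, each point of $\cO$ is $\Phi(y,t)$ with $0\leq t\leq l(y)$.
It lies outside $\cS$ if $t<l(y)$, by Proposition~\ref{p:local}, and in $\cS$
if $t=l(y)$, by Lemma~\ref{l:end}. This gives (i) and
$\Phi(A)=\Omega\setminus\cS$. On this open set $(p,d)$ is a local
diffeomorphism, and it inverts $\Phi|_A$ by Lemma~\ref{l:key}(i). This gives
(ii).

The neighborhoods provided by Proposition~\ref{p:local} cover
$\cO\setminus\cS$. Their union contains the compact set $\bd$, hence some set
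$\{|d|<\mu\}$, and (iii) follows. Under the assumptions of (iv), $P$ and $\Phi$
are $C^{j-1,\alpha}$. So are the local inverses of $\Phi$, and therefore
$Dd=P\circ p$.
\end{proof}

\section{Regularity of the cut locus}

We now use \eqref{f:key} a second time. When two boundary points are
translated together in a chart, $E_k$ changes by a small multiple of their
squared distance. A small increase of $k$ absorbs this error.

\begin{theorem}[Regularity of $l$]\label{t:l}
The function $l$ is continuous on $\bd$. If $\Omega$ is of class $C^{2,\alpha}$
and $\rho^0\in C^{2,\alpha}(\R^n\setminus\{0\})$ for some $\alpha\in(0,1]$,
then $l\in C^{0,\alpha}(\bd)$.
\end{theorem}

\begin{proof}
Near a given point, write $\bd$ as a graph over its tangent plane. This gives a
parametrization $Y$, centered at that point, with $|a-b|\leq|Y(a)-Y(b)|$. Fix
$r>0$ so small that $Y$ is defined near $\overline{B}_{4r}$ and
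$N(y)+k(y-z)\neq0$ for all $y,z\in Y(\overline{B}_{4r})$ and $k\in[m,M]$.

\smallskip\noindent
\textsl{Claim.} There is a modulus $\omega$, equal to $Cs^\alpha$ in the
H\"older case, with the following property. For all $y,y'\in Y(B_r)$ and
$z'\in\bd$ there is $z\in\bd$ such that
\begin{equation}\label{f:slide}
|E_k(y',z')-E_k(y,z)|\leq\omega(|y-y'|)\,|y-z|^2\qquad\forall k\in[m,M].
\end{equation}

If $z'\notin Y(B_{2r})$, take $z=z'$. Then $|y-z|$ has a fixed positive lower
bound, and the left side is at most $C|y-y'|$.

Otherwise write $y=Y(a)$, $y'=Y(a')$ and $z'=Y(a'+h)$ with $|h|<3r$, and take
$z=Y(a+h)$. Consider
\[
e(a,h)=E_k\big(Y(a),Y(a+h)\big),\qquad |a|\leq r,\quad |h|\leq3r .
\]
With $\xi=N(Y(a))+k\,(Y(a)-Y(a+h))\neq0$, we have
\[
\partial_{h_i}e=-\pscal{DF(\xi)}{\partial_iY},\qquad
\partial^2_{h_ih_j}e=k\pscal{D^2F(\xi)\,\partial_iY}{\partial_jY}
-\pscal{DF(\xi)}{\partial^2_{ij}Y},
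\]
where the derivatives of $Y$ are taken at $a+h$. Since $DF(N)=2P$ is normal to
$\bd$, both $e$ and $D_he$ vanish at $h=0$. The Hessian $D^2_he$ is continuous
in $(a,h,k)$, which ranges over a compact set, and it is $C^{0,\alpha}$ in the
H\"older case. Let $\omega$ be a modulus of continuity for it. Taylor's formula
for $e(a',\cdot)-e(a,\cdot)$ gives
\[
|e(a',h)-e(a,h)|\leq\omega(|a-a'|)\,|h|^2\leq\omega(|y-y'|)\,|y-z|^2 .
\]
Enlarging $\omega$ to cover the first case, we obtain the claim.

\smallskip
Now let $y,y'\in Y(B_r)$ and $k=1/l(y)+\omega(|y-y'|)/c$. If $k\leq M$, then
\eqref{f:key} and \eqref{f:slide} give $E_k(y',z')\geq0$ for all $z'\in\bd$,
so $1/l(y')\leq k$. If $k>M$, this bound holds trivially. Exchanging $y$ and
$y'$, we conclude that
\[
\Big|\frac1{l(y)}-\frac1{l(y')}\Big|\leq\frac{\omega(|y-y'|)}{c}\,.
\]
Since $l$ is bounded, the theorem follows.
\end{proof}

\begin{cor}[Size of $\cS$]\label{c:size}
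The set $\cS$ has Lebesgue measure zero. Under the H\"older assumptions of
Theorem~\ref{t:l}, it is the image under $\Phi$ of the graph of a
$C^{0,\alpha}$ function on $\bd$, and $\haus^{n-\alpha}(\cS)<\infty$. In
particular its Hausdorff dimension is at most $n-\alpha$.
\end{cor}

\begin{proof}
By Theorem~\ref{t:main}(i), $\cS$ is the image of the graph of $l$ under the
locally Lipschitz map $\Phi$. So it suffices to estimate this graph over
finitely many closed coordinate cubes of $\bd$. The graph of a continuous
function is Lebesgue null. In the H\"older case, divide a coordinate cube into
$O(\delta^{1-n})$ cubes of side $\delta$. On each of them $l$ oscillates by
$O(\delta^\alpha)$, so the graph above it is covered by $O(\delta^{\alpha-1})$
cubes of $\R^n$ of side $\delta$. In all, $O(\delta^{\alpha-n})$ such cubes
suffice, and we let $\delta\to0$.
\end{proof}

\begin{remark}
As in the proof of \cite[Theorem 6.11]{CM}, H\"older graphs are understood in
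the normal coordinates $(y,t)$. Here finitely many graphs over $\R^{n-1}$ are
enough, one for each chart, and there is no exceptional set.
\end{remark}

\begin{remark}\label{r:tau}
By Theorem~\ref{t:main}, the formula $\tau(\Phi(y,t))=l(y)-t$, for
$0\leq t\leq l(y)$, defines a function on $\cO$ which vanishes exactly on
$\cS$. This is the normal distance to the cut locus. It is continuous, because
$\tau\circ\Phi$ is continuous and $\Phi$ maps the compact set
$\{0\leq t\leq l(y)\}$ onto $\cO$.
\end{remark}

\section{Change of variables and an application to PDEs}\label{s:PDE}

Let $T_y$ be the tangent space of $\bd$ at $y$. The matrix $D^2\rho(\nu(y))$
restricts to a symmetric positive definite map $R$ of $T_y$, and the Weingarten
map $L=-D\nu(y)$ of $T_y$ is symmetric. Hence $W(y):=-DN(y)=RL$ is similar to
$R^{1/2}LR^{1/2}$. Its eigenvalues $\curv_1(y),\dots,\curv_{n-1}(y)$ are
therefore real, and they are bounded on $\bd$. Since $N=D\rho(Dd)$ on $\bd$,
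the map $W$ is the restriction of $-D^2\rho(Dd)D^2d$ to $T_y$. So the $\curv_i$
are the principal $\rho$-curvatures of \cite{CM}. We introduce the continuous
function
\[
J(y,t)=\det(I-tW(y))=\prod_{i=1}^{n-1}(1-t\curv_i(y)).
\]

\begin{theorem}[Change of variables]\label{t:chvar}
Each factor $1-t\curv_i(y)$ is positive for $0\leq t<l(y)$. For every
$h\in L^1(\Omega)$,
\begin{equation}\label{f:chvar}
\int_\Omega h\,dx=\int_{\bd}\rho(\nu(y))\int_0^{l(y)}
h(\Phi(y,t))\,J(y,t)\,dt\,d\haus^{n-1}(y).
\end{equation}
\end{theorem}

\begin{proof}
For $(w,s)\in T_y\times\R$ we have $D\Phi(y,t)(w,s)=(I-tW(y))w+sN(y)$. This map
is block triangular for the splitting $\R^n=T_y\oplus\R\nu(y)$, and
$\pscal{N}{\nu}=\rho(\nu)$. So its determinant is $\rho(\nu(y))J(y,t)$. By
Proposition~\ref{p:local}, no factor of $J$ vanishes for $0\leq t<l(y)$, and
each equals $1$ at $t=0$. Now \eqref{f:chvar} is the usual change of variables
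for the diffeomorphism of Theorem~\ref{t:main}(ii), since $\cS$ is null.
\end{proof}

Given $f\in C(\Omega)$ with $f\geq0$, we look for continuous functions
$u,v\geq0$, with $u=0$ on $\bd$, such that
\begin{equation}\label{f:MK}
\begin{cases}
-\dive(v\,D\rho(Du))=f&\text{in }\Omega,\\
\rho(Du)\leq1&\text{in }\Omega,\\
\rho(Du)=1&\text{in }\{v>0\}.
\end{cases}
\end{equation}
The first line is meant in the distributional sense, and the other two in the
viscosity sense.

\begin{theorem}
Set $v_f=0$ on $\cS$, and
\[
v_f(\Phi(y,t))=\int_t^{l(y)}f(\Phi(y,s))\,\frac{J(y,s)}{J(y,t)}\,ds,
\qquad(y,t)\in A .
\]
Then $v_f$ is continuous and nonnegative in $\Omega$, and $(d,v_f)$ solves
\eqref{f:MK}.
\end{theorem}

\begin{proof}
Let $x\in\Omega$ and $y\in\Pi(x)$. For $\xi\in K^0$ and small $s>0$ we have
$d(x-s\xi)\geq d(x)-s$, with equality for $\xi=N(y)$. So every $q$ in the
superdifferential of $d$ at $x$ has $\rho(q)\leq1$, and every $q$ in the
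subdifferential has $\rho(q)\geq\pscal{q}{N(y)}\geq1$. Thus $\rho(Dd)=1$ in
$\Omega$ in the viscosity sense.

By Theorems~\ref{t:main} and~\ref{t:l}, $v_f$ is continuous in
$\Omega\setminus\cS$. For $0<t\leq s<l(y)$,
\[
0<\frac{1-s\curv_i(y)}{1-t\curv_i(y)}\leq1+s\,|\curv_i(y)|\leq C .
\]
Hence $0\leq v_f(x)\leq C\,\tau(x)\max_{\{d\geq d(x)\}}f$ for $x\in\Omega$. By
Remark~\ref{r:tau}, $v_f$ is also continuous at the points of $\cS$.

Let $\varphi\in C_c^\infty(\Omega)$ and $y\in\bd$. The function
$V(t)=v_f(\Phi(y,t))J(y,t)$ tends to $0$ as $t\to l(y)$, and $V'=-f(\Phi)J$.
Also $\varphi(\Phi(y,t))=0$ near $t=0$, and $D\rho(Dd)=N(y)$ along the segment.
Integration by parts gives
\[
\int_0^{l(y)}(f\varphi)(\Phi)\,J\,dt
=\int_0^{l(y)}\big(v_f\pscal{D\rho(Dd)}{D\varphi}\big)(\Phi)\,J\,dt .
\]
We multiply by $\rho(\nu(y))$, integrate over $\bd$, and apply \eqref{f:chvar}
to both sides. The result is
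$\int_\Omega f\varphi\,dx=\int_\Omega v_f\pscal{D\rho(Dd)}{D\varphi}dx$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} G.~Alberti, \emph{On the structure of singular sets of convex
functions}, Calc. Var. Partial Differential Equations \textbf{2} (1994),
17--27.

\bibitem{An} B.~Andrews, \emph{Noncollapsing in mean-convex mean curvature
flow}, Geom. Topol. \textbf{16} (2012), 1413--1418.

\bibitem{CFM} L.~A.~Caffarelli, M.~Feldman, and R.~J.~McCann,
\emph{Constructing optimal maps for Monge's transport problem as a limit of
strictly convex costs}, J. Amer. Math. Soc. \textbf{15} (2002), 1--26.

\bibitem{CR} M.~Castelpietra and L.~Rifford, \emph{Regularity properties of
the distance functions to conjugate and cut loci for viscosity solutions of
Hamilton--Jacobi equations and applications in Riemannian geometry}, ESAIM
Control Optim. Calc. Var. \textbf{16} (2010), 695--718.

\bibitem{CM} G.~Crasta and A.~Malusa, \emph{The distance function from the
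boundary in a Minkowski space}, Trans. Amer. Math. Soc. \textbf{359} (2007),
5725--5759. Numbering as in arXiv:math/0612226.

\bibitem{Fe} H.~Federer, \emph{Curvature measures}, Trans. Amer. Math. Soc.
\textbf{93} (1959), 418--491.

\bibitem{Fo} R.~L.~Foote, \emph{Regularity of the distance function}, Proc.
Amer. Math. Soc. \textbf{92} (1984), 153--155.

\bibitem{Ho} L.~H\"ormander, \emph{Notions of convexity}, Birkh\"auser,
Boston, 1994.

\bibitem{IT} J.~Itoh and M.~Tanaka, \emph{The Lipschitz continuity of the
distance function to the cut locus}, Trans. Amer. Math. Soc. \textbf{353}
(2001), 21--40.

\bibitem{KS} S.~Kolasi\'nski and M.~Santilli, \emph{Regularity of the distance
function from arbitrary closed sets}, Math. Ann.,
doi:10.1007/s00208-022-02407-7; arXiv:2106.15955.

\bibitem{LN} Y.~Y.~Li and L.~Nirenberg, \emph{The distance function to the
boundary, Finsler geometry, and the singular set of viscosity solutions of some
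Hamilton--Jacobi equations}, Comm. Pure Appl. Math. \textbf{58} (2005),
85--146.

\bibitem{MM} C.~Mantegazza and A.~C.~Mennucci, \emph{Hamilton--Jacobi
equations and distance functions on Riemannian manifolds}, Appl. Math. Optim.
\textbf{47} (2003), 1--25.

\bibitem{Mi} T.~Miura, \emph{A characterization of cut locus for $C^1$
hypersurfaces}, NoDEA Nonlinear Differential Equations Appl. \textbf{23}
(2016); arXiv:1509.00546.

\bibitem{Sa} M.~Safdari, \emph{Global optimal regularity for variational
problems with nonsmooth non-strictly convex gradient constraints},
J. Differential Equations \textbf{279} (2021); arXiv:1807.01590.

\bibitem{Sch} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory},
Cambridge University Press, Cambridge, 1993.

\end{thebibliography}

\end{document}
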